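# Survival and Closing of the Kondo Insulating Gap at Magnetic Saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled Kondo lattice in a Zeeman field without approximation, and obtain the exact saturation field for every exchange coupling $J>0$ in every dimension. In one and two dimensions the quasiparticle gap at that field is bounded away from zero, uniformly in the size of the system. In the chain it also stays open on an interval of lower fields. In three dimensions, contrary to a conjecture of Carruzzo and Yu, it closes at saturation for all $J\le 19.48\,t$. It also closes in the three-dimensional Anderson lattice at weak interaction, with or without particle-hole symmetry.

---

A Zeeman field drives the spin bands of a semiconductor into each other. Can interactions keep the gap of a Kondo insulator from closing in the same way? Carruzzo and Yu [1] concluded, from renormalization group data and a self-consistent resummation, that the gap of the Kondo chain survives every field. Their finite chains had the smallest gaps near saturation. They conjectured that the gap also survives in three dimensions and in the asymmetric Anderson lattice. On the square lattice, Beach, Lee and Monthoux [2] found a metal at high fields. Milat, Assaad and Sigrist [3] found an insulator up to saturation, and expected the same in three dimensions. All of these conclusions rest on approximations or on small lattices. The rigorous results known to us either bound the charge gap by the spin gap [4], which the field closes, or require strong coupling, as in Grover's recent treatment of the Hubbard model [5].

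Here we settle the question at saturation for every coupling in one and two dimensions, and up to an exact critical coupling in higher dimensions. We use an inequality that reduces a many-pair problem to a one-pair problem, and a gap criterion that allows gapless spin excitations. We do not prove the claim of Ref. [1] for the chain at all fields and all couplings.

On a box $\Lambda\subset\mathbb Z^d$ of $L$ sites with open boundaries, the Hamiltonian is

$$H=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+J\sum_x\vec S_x\cdot\vec s_x-h\sum_x(S^z_x+s^z_x).\tag{1}$$

Here $\vec S_x$ is a local spin $1/2$, $\vec s_x$ is the conduction spin, $J>0$ and $h\ge0$. We set $t=1$. Let $E_N$ be the lowest energy with $N$ conduction electrons, and let $E_{\min}=\min_N E_N$. As in Ref. [1], the quasiparticle gap is $\Delta_{qp}=E_{L+1}+E_{L-1}-2E_L$. The fully polarized half-filled state $|F\rangle$ has energy $E_F=L(J/4-h)$.

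To state the results, define

$$g(\Omega)=\int_{[-\pi,\pi]^d}\frac{d^dp}{(2\pi)^d}\,\frac1{\Omega-4\sum_i\cos p_i}.\tag{2}$$

Let $\Omega_s$ be the smallest $\Omega\ge4d$ with $J^2g(\Omega)\le4\Omega$, and put $h_s=J/2+\Omega_s$. We prove the following.

**(A)** For every $d$ and $J$, the saturation field is $h_s$. For $h\ge h_s$, $|F\rangle$ is a ground state of every box. For $h<h_s$, the ground states of large boxes have a nonzero density of reversed spins.

**(B)** For $d=1,2$ and every $J$, there is $\gamma>0$ such that $\Delta_{qp}\ge\gamma$ in every box for all $h\ge h_s$. For $d=1$ there is also $\delta>0$ such that this holds for all $h\ge h_s-\delta$. Neither constant depends on $L$.

**(C)** Let $d\ge3$ and $J\le J_c=[16d/g(4d)]^{1/2}$. Then $h_s=J/2+4d$, and $\Delta_{qp}\to h-h_s$ in the thermodynamic limit for all $h\ge h_s$. In particular the gap vanishes at $h_s$.

**(D)** For every $d$ there are $J_0,c>0$ such that $\Delta_{qp}\ge cJ$ in every box and at every field when $J\ge J_0$.

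Statement (D) is the Kondo counterpart of Ref. [5], and we obtain it as a by-product. For the chain,

$$h_s=\frac J2+\Big(8+\sqrt{64+J^4/16}\Big)^{1/2}=\frac J2+4+\frac{J^4}{2048}+O(J^8),\tag{3}$$

which replaces the estimate $J/2+4$ of Ref. [1]. In three dimensions $12\,g(12)=1.51638\ldots$ is Watson's integral [6], so $J_c=19.48\ldots$

The role of dimension has a simple origin. A down electron and an up hole attract each other by turning briefly into a flipped local spin. For $d\le2$ any attraction binds them, so neutral pairs appear while charged carriers still cost energy. For $d\ge3$ binding requires $J>J_c$. The difficulty is to control arbitrarily many pairs with an error that does not grow with $L$.

We begin by rewriting $H$ relative to $|F\rangle$. Define

$$a_x=c_{x\downarrow},\qquad b_x=(-1)^xc^\dagger_{x\uparrow},\qquad B_x=-(-1)^xS^+_x.$$

The projector onto a flipped local spin is $m_x=B_x^\dagger B_x$. Write $\nu_x=n^a_x+n^b_x$ and $D_x=n^a_xn^b_x$. For a matrix $k$, put $K_a(k)=\sum k_{xy}a^\dagger_xa_y$, and similarly $K_b(k)$. Let $\Omega=h-J/2$, let $T$ be the adjacency matrix of $\Lambda$, and let $k=\Omega/2-T$. Then

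$$H-E_F=K_a(k)+K_b(k)+\sum_x\Big[\Omega m_x+\frac J2m_x\nu_x-\frac J2\big(a_x^\dagger b_x^\dagger B_x+{\rm h.c.}\big)\Big].\tag{4}$$

For $\Omega>0$ we complete the square. With $\lambda=J/(2\Omega)$, $A_x=B_x-\lambda b_xa_x$ and $U=J^2/(4\Omega)$,

$$H-E_F=K_a(k_m)+K_b(k_m)-U\sum_xD_x+\Omega\sum_xA_x^\dagger A_x,\tag{5}$$

where $k_m=k+(J/2)\,{\rm diag}(m_x)$. An effective Hubbard interaction of this size was derived perturbatively in Ref. [3]. Equation (5) is an identity.

Let $\mathcal H$ denote the operator (5) at $h=h_s$. From now on $\Omega,k,U,\lambda$ take their values at that field, and $g=g(\Omega_s)$. Thus $Ug\le1$, with equality if $\Omega_s>4d$. At a general field,

$$H-E_F=\mathcal H+(h-h_s)M,\qquad M=\sum_x(m_x+\nu_x/2)=L-S^z_{\rm tot}.\tag{6}$$

Our first tool is a pair inequality. For a real symmetric matrix $\kappa>0$, let

$$\Pi_{xy}=\int_0^\infty\big[(e^{-\tau\kappa})_{xy}\big]^2d\tau .$$

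Call numbers $U_x\ge0$ *admissible* for $\kappa$ if some strictly positive vector $u$ satisfies $U_x(\Pi u)_x\le u_x$ for all $x$. We claim that if $U^a$ is admissible for $\kappa_a$ and $U^b$ for $\kappa_b$, then on the whole Fock space

$$K_a(\kappa_a)+K_b(\kappa_b)\ \ge\ \sum_x\sqrt{U^a_xU^b_x}\;D_x.\tag{7}$$

To prove this we follow Lieb [7] and regard a state as a matrix $W$ on the Fock space of one species. Put $\rho=(WW^\dagger)^{1/2}$ and $\rho'=(W^\dagger W)^{1/2}$. The singular value decomposition and the Schwarz inequality give

$${\rm Tr}\,W^\dagger n_xWn_x\le({\rm Tr}\,\rho n_x\rho n_x)^{1/2}({\rm Tr}\,\rho'n_x\rho'n_x)^{1/2}.$$

The expectation of the left side of (7) minus the right side is therefore at least $\frac12{\rm Tr}(\rho\,\mathcal L_a\rho)+\frac12{\rm Tr}(\rho'\mathcal L_b\rho')$. Here, for each species,

$$\mathcal LW=KW+WK-\sum_xU_xn_xWn_x .$$

It suffices to show that the self-adjoint map $\mathcal L$ is nonnegative. The same estimate with identical species shows that its lowest eigenvalue $\mu$ has a positive semidefinite eigenmatrix $W_0$.

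We test $W_0$ against a matrix of BCS form. Let $Y=\int_0^\infty e^{-\tau\kappa}{\rm diag}(u)\,e^{-\tau\kappa}d\tau>0$, so that $\kappa Y+Y\kappa={\rm diag}(u)$ and $Y_{xx}=(\Pi u)_x$. Let $\Gamma>0$ act as $Y\otimes\cdots\otimes Y$ in each particle number sector. Since $a_x\Gamma=\Gamma\sum_yY_{xy}a_y$,

$$K\Gamma+\Gamma K=\sum_xu_x\,a_x^\dagger\Gamma a_x .$$

The Pauli principle gives $a_x\Gamma a_x^\dagger=\Gamma^{1/2}a(\phi)a^\dagger(\phi)\Gamma^{1/2}\le Y_{xx}\Gamma$, where $\phi$ is column $x$ of $Y^{1/2}$. Hence

$$\mathcal L\Gamma\ge\sum_x(u_x-U_xY_{xx})\,a_x^\dagger\Gamma a_x\ge0 .$$

Thus $\mu\,{\rm Tr}(W_0\Gamma)={\rm Tr}(W_0\,\mathcal L\Gamma)\ge0$, which proves (7).

Two admissible choices will be used. Taking $u\equiv1$ gives

$$U_x=2/(\kappa^{-1})_{xx}.\tag{8}$$

Also, if $\Pi$ has strictly positive entries, any positive $U_x$ with $\Pi\le{\rm diag}(1/U_x)$ are admissible. In this case take $u$ to be the Perron vector of ${\rm diag}(U_x)\Pi$.

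Statement (A) follows quickly. Let $k_\infty$ be the matrix $k$ on all of $\mathbb Z^d$. The formula $(k^{-1})_{xx}=\sup_\phi[2\phi_x-\langle\phi,k\phi\rangle]$ gives $(k^{-1})_{xx}\le(k_\infty^{-1})_{xx}=2g\le2/U$. Since $k_m\ge k$, Eqs. (5), (7) and (8) yield

$$\mathcal H\ \ge\ K_a(k)+K_b(k)-U\sum_xD_x\ \ge\ 0.\tag{9}$$

By (6), $|F\rangle$ is a ground state for $h\ge h_s$.

For the converse we need half-filled states with $M=1$ and arbitrarily small $\langle\mathcal H\rangle$. If $\Omega_s=4d$, put one $a$ and one $b$ particle in the lowest mode of a large box. If $\Omega_s>4d$, give amplitude $(2k_\infty)^{-1}_{xy}$ to $a^\dagger_xb^\dagger_y|F\rangle$ and amplitude $\lambda g$ to $B_x^\dagger|F\rangle$. Because $Ug=1$, this solves $\mathcal H\Psi=0$ on $\mathbb Z^d$. It decays exponentially in $|x-y|$, so its normalized restriction to a large box has small energy.

For $h<h_s$, some fixed box therefore has a half-filled state below $E_F$. Tile $\Lambda$ with copies of it and polarize the remainder. Hopping between tiles has zero expectation, so $E_L\le E_F-cL$ with $c>0$. Equations (6) and (9) then force $\langle M\rangle\ge cL/(h_s-h)$, proving (A).

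Our second tool is the gap criterion. The pseudospin operators

$$\eta^3_x=\tfrac12(n_{x\uparrow}+n_{x\downarrow}-1)=\tfrac12(n^a_x-n^b_x),\qquad \eta^1_x+i\eta^2_x=(-1)^xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}$$

obey the SU(2) algebra. Their totals $\eta^i$ commute with $H$ at every field [8]. Partition $\mathbb Z^d$ into cubes $Q$ of side $\ell$, and let $\eta^i(Q)$ be the sum over $Q\cap\Lambda$. Let $\mathcal P(E)$ project onto energies at most $E_{\min}+E$. We claim that there is $\epsilon_0>0$, depending only on $d$, such that

$$E\ge\ell^{-19/20}\ \text{ and }\ \max_Q\|\mathcal P(E)\,\eta^3(Q)\,\mathcal P(E)\|\le\epsilon_0\quad\Longrightarrow\quad\Delta_{qp}\ge E.\tag{10}$$

The idea is that a commutator of two small operators is smaller still. We borrow time filtering and Newton iteration from work on gapped systems [9], but assume no gap.

Fix a probability density $\psi$ with finite moments whose Fourier transform is supported in $[-1,1]$. Put $w_n=2^{-n-2}E$. Let $X^i_{Q,n}$ be the average of $e^{isH}\eta^i(Q)e^{-isH}$ over $s=s_1+\cdots+s_n$, where the $s_j$ are independent with densities $w_j\psi(w_js_j)$. This operator changes the energy by at most $w_n$. Moreover $\sum_QX^i_{Q,n}=\eta^i$, and so

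$$X^3_{Q,n}=-i\sum_{Q'}\big[X^1_{Q,n},X^2_{Q',n}\big].\tag{11}$$

Set $e_1=E-w_1$ and $e_{n+1}=e_n-w_n$, so that $e_n\ge E/2$. Define $\alpha_n=\max_Q\|X^i_{Q,n}\mathcal P(e_n)\|$. By symmetry it does not depend on $i$, and by hypothesis $\alpha_1\le\epsilon_0$. On the range of $\mathcal P(e_{n+1})$, each commutator in (11) has norm at most $2\alpha_n^2$.

For distant cubes we use the fermionic Lieb-Robinson bound [10]. For even operators $O,O'$ whose supports are a distance $r$ apart,

$$\|[O(s),O']\|\le C\,|{\rm supp}\,O|\,\|O\|\,\|O'\|\,e^{v|s|-r}.$$

The constants $C$ and $v$ depend only on $d$, since on-site terms can be removed in the interaction picture.

Suppose $Q'$ is $j\ge2$ cubes away from $Q$ in the maximum norm. Their distance is then at least $j\ell/2$. Use the Lieb-Robinson bound when the two averaging times differ by at most $j\ell/(4v)$. Otherwise use Markov's inequality with the moment of order $q=40d$, which is at most $Cw_n^{-q}$. The commutator in (11) then has norm at most

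$$C\ell^{3d}e^{-j\ell/4}+C\ell^{2d}(j\ell w_n)^{-q}\le C\,2^{nq}j^{-q},$$

where we used $\ell E\ge\ell^{1/20}$.

Further time averaging cannot increase $\|X\mathcal P\|$. Splitting (11) at $j=r$ therefore gives

$$\alpha_{n+1}\le Cr^d\alpha_n^2+C2^{nq}r^{d-q}\qquad(r\ge1).$$

For $0<\alpha_n\le1$ choose $r=\lceil\alpha_n^{-1/(2d)}\rceil$. This gives $\alpha_{n+1}\le C_12^{nq}\alpha_n^{3/2}$ with $C_1\ge1$ depending only on $d$. The numbers $\beta_n=C_1^22^{(2n+4)q}\alpha_n$ then satisfy $\beta_{n+1}\le\beta_n^{3/2}$.

Choose $\epsilon_0$ so that $\beta_1\le1/2$. Then $\alpha_n\to0$, and summing over the finitely many cubes gives $\eta^3\mathcal P(E/2)=0$. Every state within $E/2$ of the ground energy thus has $N=L$, proving (10).

Strong coupling is the simplest application. On an isolated site, the charged states lie at least $J/4+|h-J|/2\ge J/4$ above the lowest neutral state. The hopping terms touching a site have norm at most $4d$, and their expectation vanishes if that site has a definite electron number. Comparing with a product state gives

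$$\frac J2|\eta^3_x|\le H-E_{\min}+4d .$$

For $J\ge16d/\epsilon_0$, criterion (10) applies with $\ell=1$ and $E=\epsilon_0J/4$. This proves (D).

We now turn to (B), where $J$ is arbitrary. For $d\le2$ we have $g(4d)=\infty$, so $Ug=1$ and $k\ge\xi\equiv\Omega_s/2-2d>0$. Below, $c$ and $C$ are positive constants depending only on $J$ and $d$.

We first bound the local charge by the local density. For any real diagonal matrix $v$, let $\tilde k=k+v^2/\xi$. The matrices $\tilde k\pm v$ are positive, and

$$\tfrac12\big[(\tilde k+v)^{-1}+(\tilde k-v)^{-1}\big]=(\tilde k-v\tilde k^{-1}v)^{-1}\le k^{-1}.$$

The geometric mean of the two couplings (8) for $\tilde k\pm v$ is therefore at least $U$. Equations (7) and (9) give

$$\mathcal H+\sum_x\big(2v_x\eta^3_x+v_x^2\nu_x/\xi\big)\ge0.\tag{12}$$

This resembles the Kubo-Kishi bound [11], except that the quadratic term is paid only where particles are present.

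Next we show that pairs repel, by spreading the effect of a flipped spin over a cell in the manner of Dyson [12]. Partition $\mathbb Z^d$ into cubic cells of side $R$. Let $\chi_x$ be the projector onto configurations with a flipped spin in the cell of $x$. The first three terms of (5) commute with all $m_x$, so we may fix their values.

Let $p_{xy}=U\Pi_{xy}$, evaluated for $k_\infty$. This kernel is symmetric and positive, and $\sum_yp_{xy}=Ug=1$. By the Feynman-Kac formula, the kernel $\Pi^m$ of $k_m$ satisfies $0<U\Pi^m_{xy}\le p_{xy}$. At a flipped site it also satisfies $U\Pi^m_{xx}\le p_{xx}-c$. Hence for real $\phi$, extended by zero outside $\Lambda$,

$$\langle\phi,(1-U\Pi^m)\phi\rangle\ge\frac12\sum_{x,y}p_{xy}\big(|\phi_x|-|\phi_y|\big)^2+c\sum_xm_x\phi_x^2 .$$

In a cell containing a flipped site $y$, join each site to $y$ by a path of at most $dR$ bonds. The Schwarz inequality gives

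$$\sum_{x\in\rm cell}\phi_x^2\le2dR^{d+1}\Big[\phi_y^2+\sum_{\langle xx'\rangle\subset\rm cell}\big(|\phi_x|-|\phi_{x'}|\big)^2\Big].$$

Thus $U\Pi^m\le1-cR^{-d-1}\chi$, and the couplings $U(1+cR^{-d-1}\chi_x)$ are admissible for $k_m$. From (5) and (7),

$$\mathcal H\ge\Omega\sum_xA_x^\dagger A_x+cR^{-d-1}\sum_x\chi_xD_x.\tag{13}$$

This limits the density. Let $Q$ be a cube of side $\ell\ge R$, and put $\omega_x=(1+{\rm dist}(x,Q)/\ell)^{-d-1}$. Let $\chi'_x\le\chi_x$ project onto having a flipped spin at some *other* site of the cell of $x$. It commutes with $A_x$, $B_x$ and $D_x$, so

$$m_x\chi'_x\le2A_x^\dagger A_x+2\lambda^2\chi_xD_x .$$

Within a cell, $\sum m_x\le1+\sum m_x\chi'_x$. We also have $\lambda^2D_x\le2m_x+2A_x^\dagger A_x$. Summing over cells and using (13),

$$\sum_x\omega_xD_x\le C\big[(\ell/R)^d+R^{d+1}\mathcal H\big].\tag{14}$$

To pass from $D_x$ to $\nu_x$, let $k'=k-\xi\omega/2$. Both $k^{-1}$ and $k'^{-1}$ are bounded entrywise by the exponentially decaying kernel $(k_\infty-\xi/2)^{-1}$. Since $\omega_y\le\omega_x(1+|x-y|)^{d+1}$, the resolvent identity gives $(k'^{-1})_{xx}\le2g+C\omega_x$. The couplings (8) for $k'$ are then at least $U-C\omega_x$. By (7) and (9),

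$$\mathcal H\ge\frac\xi2\sum_x\omega_x\nu_x-C\sum_x\omega_xD_x .$$

Together with (14), this yields

$$\sum_{x\in Q\cap\Lambda}\nu_x\le C\big[(\ell/R)^d+R^{d+1}\mathcal H\big].\tag{15}$$

Now take $R=\lfloor\ell^{3/5}\rfloor$. In (12), let $v_x=\pm R^{-(d+1)/2}$ on $Q$ and $v_x=0$ elsewhere. Using (15), we find for $d\le2$

$$\pm\eta^3(Q)\le C\big[R^{(d+1)/2}\mathcal H+\ell^dR^{-(3d+1)/2}\big]\le C\ell^{-1/10}(1+\ell\mathcal H).\tag{16}$$

For $h\ge h_s$ we have $\mathcal H\le H-E_{\min}$. With $E=\ell^{-19/20}$, the norm in (10) is then at most $C\ell^{-1/20}$. Choosing $\ell$ large, independently of $\Lambda$, proves the first part of (B).

Below saturation $E_F-E_{\min}$ is extensive, so the energy must be localized. Let $d=1$ and $h_s-\delta\le h\le h_s$, with $\delta=\ell^{-4}$. For a subchain $I$, let $\mathcal H_I$ be the operator $\mathcal H$ of that subchain alone.

Compare $E_{\min}$ with the product of $|F\rangle$ on $I$ and a ground state outside $I$. A cut bond $\langle xy\rangle$ is bounded below by $-\nu_x-\nu_y$, and $M\le2|I|$ on $I$. Therefore

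$$\mathcal H_I\le H-E_{\min}+2\delta|I|+\sum_{x\in\partial I}\nu_x,\tag{17}$$

where $\partial I$ consists of the at most four endpoints of the cut bonds.

Let $I_j$ be the part of $\Lambda$ within distance $j$ of $Q$, and let $n=\ell^3$. Apply (15) to the whole subchain $I_{n+1}$ with $R=\ell$. Bounding its energy by (17) and $\nu_x\le2$ gives

$$\sum_{x\in I_{n+1}}\nu_x\le C\ell^2(1+H-E_{\min}).$$

Each site belongs to at most two of the sets $\partial I_1,\dots,\partial I_n$. Averaging (17) over them yields

$$\frac1n\sum_{j=1}^n\mathcal H_{I_j}\le C\big(H-E_{\min}+1/\ell\big).\tag{18}$$

Inequality (16) holds in every $I_j$ with the same constant. Its average is, by (18),

$$\pm\eta^3(Q)\le C\ell^{-1/10}\big[1+\ell(H-E_{\min})\big].$$

Criterion (10) applies as before. This completes the proof of (B), with $\gamma=\ell^{-19/20}$ and $\delta=\ell^{-4}$ for a sufficiently large $\ell=\ell(J)$.

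In three or more dimensions $g(4d)$ is finite, and $J\le J_c$ gives $\Omega_s=4d$. For $h\ge h_s$ we have $E_L=E_F$ by (A). States with $N=L\pm1$ have $M\ge1/2$, so (6) and (9) give $\Delta_{qp}\ge h-h_s$. On the other hand, a single $a$ or $b$ particle in the lowest mode of the box is an exact eigenstate of (4). Its energy above $E_F$ tends to $(h-h_s)/2$ as the box grows. This proves (C).

The same closing occurs in the Anderson lattice for $d\ge3$, with any hybridization $V\ne0$ and any level $\epsilon_f$, provided the repulsion $U_f$ is small. Let $h_0$ be the one-electron matrix on $\mathbb Z^d$, and let $P_f$ project onto the $f$ orbitals. Define $\lambda_+=\sup{\rm spec}\,h_0$ and $\lambda_-=\inf{\rm spec}(h_0+U_fP_f)$. Take $a$ to be down electrons and $b$ to be up holes in both orbitals. At $h=\lambda_+-\lambda_-$, the Hamiltonian relative to the polarized state is, up to a chemical potential term,

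$$K_a(h_0+U_fP_f-\lambda_-)+K_b(\lambda_+-h_0)-U_f\sum_xD^f_x .\tag{19}$$

Both one-particle matrices have a quadratic band minimum at zero. For $d\ge3$ the diagonal $f$ elements $G_a,G_b$ of their inverses are finite and stay bounded as $U_f\to0$. They also dominate the corresponding elements in any box. By (7) and (8), the operator (19) is nonnegative whenever $U_f\le2/\sqrt{G_aG_b}$. The polarized state is then a ground state, and single particles at the two band edges show that $\Delta_{qp}\to0$.

In summary, we have found the exact saturation field of the Kondo insulator and shown that the fate of the gap there depends on dimension. The gap stays open for every $J$ in one and two dimensions, and in the chain it persists into the partially polarized phase. On the simple cubic lattice it closes for every $J\le19.48\,t$, so the three-dimensional conjecture of Ref. [1] that no field closes the gap is false. We have shown closing at one field, not a metallic interval, and our constants $\gamma$, $\delta$ and $J_0$ are far from optimal. A proof for the chain at lower fields and $J<J_0$ remains open.

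---

[1] H. M. Carruzzo and C. C. Yu, arXiv:cond-mat/9412050.

[2] K. S. D. Beach, P. A. Lee and P. Monthoux, arXiv:cond-mat/0306336.

[3] I. Milat, F. Assaad and M. Sigrist, arXiv:cond-mat/0312450.

[4] G.-S. Tian, Phys. Rev. B **58**, 7612 (1998).

[5] T. Grover, arXiv:2612.19847.

[6] G. N. Watson, Quart. J. Math. **10**, 266 (1939).

[7] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[8] C. N. Yang, Phys. Rev. Lett. **63**, 2144 (1989). For the Kondo lattice see H. Tsunetsugu, M. Sigrist and K. Ueda, Rev. Mod. Phys. **69**, 809 (1997).

[9] M. B. Hastings, Phys. Rev. B **69**, 104431 (2004); S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).

[10] B. Nachtergaele, R. Sims and A. Young, arXiv:1705.08553.

[11] K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).

[12] F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).
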